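\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Focusing quintic NLS outside a convex obstacle]{Scattering at and below the ground state energy for the focusing quintic NLS outside a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing energy-critical Schr\"odinger equation outside a smooth strictly convex obstacle in $\R^3$, with Dirichlet boundary condition. We prove that a solution is global and scatters whenever its energy and its initial kinetic energy do not exceed those of the Euclidean ground state. The threshold energy is included, and no symmetry or finite mass is assumed. The same holds on a half-space, so the scattering threshold doubles for odd solutions on $\R^3$. The proof rests on a boundary flux estimate for the half-space and on a localized virial analysis near the ground states.
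\end{abstract}
\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=-|u|^4u\quad\text{in }D,\\
u|_{\partial D}=0,\qquad u(0)=u_0\in\dot H^1_0(D).
\end{cases}\tag{NLS$_D$}
\end{equation}
The main case is $D=\Omega:=\R^3\setminus\cO$, where $\cO$ is a compact convex body whose boundary is smooth and has positive curvature. The half-space $\HH=\{x_3>0\}$ and the whole space also occur, as limits of rescaled copies of $\Omega$. The space $\dot H^1_0(D)$ is the closure of $C_c^\infty(D)$ in $\dot H^1(\R^3)$. In particular, \emph{functions on $D$ are always extended by zero}. We write $\Delta_D$ for the Dirichlet Laplacian and $F(u)=|u|^4u$.

\begin{definition}[Solution]
A solution on an interval $I\ni0$ is a function $u\in C(I;\dot H^1_0(D))$ such that $u\in L^{10}_{t,x}$ and $\nabla u\in L^5_tL^{30/11}_x$ on compact subintervals, and
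\[
u(t)=e^{it\Delta_D}u_0+i\int_0^te^{i(t-s)\Delta_D}F(u(s))\,ds .
\]
For the solution with maximal lifespan $(T_-,T_+)$ we put
\[
S_+(u_0)=\|u\|_{L^{10}_{t,x}([0,T_+)\times D)},\qquad S_-(u_0)=\|u\|_{L^{10}_{t,x}((T_-,0]\times D)}.
\]
\end{definition}

The energy
\[
E(u)=\int\tfrac12|\nabla u|^2-\tfrac16|u|^6\,dx
\]
is conserved. It is unchanged by the scaling $u\mapsto\lambda^{-1/2}u(t/\lambda^2,x/\lambda)$, which takes solutions on $D$ to solutions on $\lambda D$.

The relevant energy level is that of the ground state $W(x)=(1+|x|^2/3)^{-1/2}$, which solves $\Delta W+W^5=0$ on $\R^3$. Set
\[
\kappa=\|\nabla W\|_2^2=\|W\|_6^6=3E(W),\qquad
\cM=\bigl\{e^{i\theta}\lambda^{-1/2}W\bigl(\tfrac{\cdot-y}{\lambda}\bigr):\theta\in\R,\ \lambda>0,\ y\in\R^3\bigr\}.
\]

\begin{proposition}[Sharp Sobolev inequality, \cite{Aubin,Talenti}]\label{P:Sob}
Every $f\in\dot H^1(\R^3)$ satisfies $\|f\|_6^6\le\kappa^{-2}\|\nabla f\|_2^6$. Equality holds only for multiples of elements of $\cM$.
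\end{proposition}

Elements of $\cM$ vanish nowhere, so the constant is not attained on $\Omega$ or on $\HH$.

On $\R^3$, radial solutions were analyzed by Kenig and Merle \cite{KM} below the energy $E(W)$ and by Duyckaerts and Merle \cite{DM} at that energy. The latter found a solution $W^-$ that converges to $W$ in one time direction and scatters in the other. The radial assumption was recently removed by Su and Zhao \cite{SZ} below the threshold (see also \cite{CH}), and by Chen and Wang \cite{CW} at the threshold. We use these two preprints through the following statement.

\begin{theorem}[\cite{SZ,CW}]\label{T:Euclid}
Let $D=\R^3$ and $\|\nabla u_0\|_2^2<\kappa$.
\begin{enumerate}
\item[\rm(a)] If $E(u_0)<E(W)$, then $S_+(u_0)$ and $S_-(u_0)$ are finite.
\item[\rm(b)] If $E(u_0)=E(W)$, then either both are finite, or the solution is $W^-$ up to symmetries and time reversal. In particular, at least one of them is finite.
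\end{enumerate}
\end{theorem}

On $\Omega$, Killip, Visan and Zhang \cite{KVZ} proved that all finite energy solutions of the \emph{defocusing} quintic equation scatter. To our knowledge, the focusing counterpart of their theorem has remained open, both below and at the energy $E(W)$. We settle both cases.

\begin{theorem}[Scattering at and below the threshold]\label{T:main}
Let $D=\Omega$ or $D=\HH$, and let $u_0\in\dot H^1_0(D)$ satisfy
\begin{equation}\label{hyp}
E(u_0)\le E(W),\qquad\|\nabla u_0\|_2\le\|\nabla W\|_2 .
\end{equation}
Then the solution of \eqref{NLS} is global and belongs to $L^{10}_{t,x}(\R\times D)$. There are $u_\pm\in\dot H^1_0(D)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_D}u_\pm\|_{\dot H^1}=0 .
\]
\end{theorem}

Thus $W^-$ has no analogue on these domains. The second condition in \eqref{hyp} is necessary: if $E(u_0)\le E(W)$ and $\|\nabla u_0\|_2^2>\kappa$, then $\|u(t)\|_6^6>\kappa$ throughout the lifespan (Lemma \ref{L:coer}), which prevents scattering. By reflection, the case $D=\HH$ says that data on $\R^3$ that are odd in $x_3$ scatter when $E(u_0)\le2E(W)$ and $\|\nabla u_0\|_2^2\le2\kappa$.

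We also describe the size of the scattering norm near the threshold, on both sides of it.

\begin{theorem}\label{T:bounds}
Let $D=\Omega$ or $D=\HH$.
\begin{enumerate}
\item[\rm(a)] For each $\gamma>0$ there are $\eps,L>0$ such that $E(u_0)\le E(W)+\eps$ and $\|\nabla u_0\|_2^2\le\kappa-\gamma$ imply $\min\{S_+(u_0),S_-(u_0)\}\le L$.
\item[\rm(b)] Let $E_0\le E(W)$. The $L^{10}_{t,x}$ norms of the solutions obeying \eqref{hyp} and $E(u_0)\le E_0$ are uniformly bounded if and only if $E_0<E(W)$.
\end{enumerate}
\end{theorem}

The closest results for obstacles are energy-subcritical. Scattering below the ground state on $\Omega$ was proved in \cite{KVZc} for the cubic equation and in \cite{Yang} for the other intercritical powers. Duyckaerts, Landoulsi and Roudenko \cite{DLR} reached the threshold in the cubic case. Related threshold theorems hold for odd solutions on the line \cite{GI} and for repulsive potentials \cite{MMZ}. At critical regularity, Ma, Song, Yang and Zhang \cite{MSYZ} treated a repulsive inverse-square potential in dimensions $4,5,6$.

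Two features separate \eqref{NLS} from these problems. First, a solution can concentrate at the boundary, so the half-space must be understood before the obstacle. Odd reflection solves the half-space problem in the defocusing case. Here it doubles the energy and leaves the range of Theorem \ref{T:Euclid}. Second, a bubble may be much smaller or much larger than the obstacle, and in the second case the obstacle may lie in its core.

We use the concentration-compactness method of \cite{KM} and the linear theory of \cite{KVZ}. On $\HH$, Hardy's inequality in the normal variable allows us to localize the normal momentum. This gives
\[
\int_I\int_{\partial\HH}|\partial_3u|^2\lesssim|I|^{1/2},
\]
a boundary estimate of the kind used in \cite{PV}, truncated as in \cite{Bourgain}. A compact solution has a nonzero boundary flux, since otherwise its extension by zero would contradict Theorem \ref{T:Euclid}. We show that these two facts are incompatible.

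At the threshold we must also exclude solutions that approach $\cM$. As in \cite{DM}, a virial estimate controls the motion along $\cM$. The bootstrap with a translated virial center in Section \ref{S:mod} and the use of exit times in Section \ref{S:proof} are adapted from \cite[Sections 5--6]{MSYZ}. The $L^6$ norm of the bubble on the obstacle takes the role played there by the potential energy.

Section \ref{S:pre} contains the linear theory, the embedding of nonlinear profiles and the virial identity. Section \ref{S:comp} proves compactness away from $\cM$, and Section \ref{S:mod} treats solutions near $\cM$. Compact solutions are excluded in Section \ref{S:rig}. The two theorems are proved in Section \ref{S:proof}.

\section{Preliminaries}\label{S:pre}

\textbf{Notation.} We write $\langle f,g\rangle=\re\int f\bar g$ and
\[
\bd(f)=\kappa-\|\nabla f\|_2^2,\qquad P(f)=\|\nabla f\|_2^2-\|f\|_6^6 .
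\]
The set of $f\in\dot H^1_0(D)$ obeying \eqref{hyp} is $\cA(D)$. On $I\times\R^3$ we use the norms
\[
\|u\|_{S(I)}=\|u\|_{L^{10}_{t,x}},\quad
\|u\|_{X(I)}=\|u\|_{S(I)}+\|\nabla u\|_{L^5_tL^{30/11}_x},\quad
\|H\|_{N(I)}=\|\nabla H\|_{L^{5/3}_tL^{30/23}_x}.
\]
For $D=\HH$, let $G$ be the group of maps $f\mapsto\lambda^{-1/2}f((\cdot-y)/\lambda)$ with $\lambda>0$ and $y\in\partial\HH$. For $D=\Omega$, let $G$ be trivial.

For $\Omega$, the next lemma comes from \cite{Iv}, \cite{KVZr} and \cite[Section 2]{KVZ}. For $\R^3$ it is classical (see \cite{Ker} for (c)), and the case of $\HH$ follows by reflection.

\begin{lemma}[Linear estimates]\label{L:lin}
The following hold on $\Omega$, $\HH$ and $\R^3$, with the same constants on all similar copies of these domains.
\begin{enumerate}
\item[\rm(a)] The homogeneous and inhomogeneous Strichartz estimates hold for all pairs with $\frac2q+\frac3r=\frac32$ and $q>2$.
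\item[\rm(b)] $\||\nabla|^sf\|_{L^p(\R^3)}\sim\|(-\Delta_D)^{s/2}f\|_{L^p(D)}$ for $1<p<\infty$ and $0\le s<\min\{1+\frac1p,\frac3p\}$.
\item[\rm(c)] There is $\theta>0$ such that, for each ball $B\subset\R\times\R^3$ of radius $R$,
\[
\|\nabla e^{it\Delta_D}f\|_{L^2(B)}\le C_R\|e^{it\Delta_D}f\|_{S(\R)}^\theta\|f\|_{\dot H^1}^{1-\theta}.
\]
\end{enumerate}
\end{lemma}

By (a) and (b), a solution of the Dirichlet problem $iu_t+\Delta u=H$ obeys
\begin{equation}\label{str}
\|u\|_{X(I)}+\|\nabla u\|_{L^q_tL^r_x}\lesssim\|u(t_0)\|_{\dot H^1}+\|H\|_{N(I)}
\end{equation}
for the pairs in (a) with $r<3$. H\"older's inequality gives
\begin{equation}\label{nonlin}
\|F(u)\|_N\lesssim\|u\|_S^4\|u\|_X,\qquad
\|F(u)-F(v)\|_N\lesssim(\|u\|_X+\|v\|_X)^4\|u-v\|_X .
\end{equation}
These bounds yield the usual local theory, which does not depend on the sign of the nonlinearity; see \cite[Section 2]{KVZ}. There is $\eta_0>0$ such that, if $\|e^{it\Delta_D}u_0\|_{X(I)}\le\eta_0$, the solution exists on $I$ and $\|u\|_{X(I)}\lesssim\|u_0\|_{\dot H^1}$. If $S_+(u_0)<\infty$, then $T_+=\infty$, $u\in X([0,\infty))$, and $u$ scatters forward. Subdividing the time interval gives the following lemma.

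\begin{lemma}[Stability]\label{L:stab}
Let $\tilde u\in C(I;\dot H^1_0(D))$ solve $i\tilde u_t+\Delta\tilde u+F(\tilde u)=e$, with $\|\tilde u\|_{X(I)}\le L$. Suppose that $t_0\in I$ and
\[
\|f-\tilde u(t_0)\|_{\dot H^1}+\|e\|_{N(I)}\le\eps\le\eps_0(L).
\]
Then the solution with $u(t_0)=f$ exists on $I$, and $\|u-\tilde u\|_{X(I)\cap L^\infty_t\dot H^1}\le C(L)\eps$.
\end{lemma}

Let $D=\Omega$ or $\HH$. A \emph{frame} is a sequence of maps $\sigma_n(x)=x_n+\lambda_nR_nx$, with $\lambda_n>0$ and $R_n\in SO(3)$, of one of the four types below. We put $D_n=\sigma_n^{-1}(D)$ and $g_nf=\lambda_n^{-1/2}f\circ\sigma_n^{-1}$. Each type has a limit domain $D_\infty$, and $R_n$ is the identity except in type (iv).
\begin{enumerate}
\item[(i)] $g_n\in G$. Here $D_n=D_\infty=D$.
\item[(ii)] $D=\Omega$, $\lambda_n\to\infty$ and $-x_n/\lambda_n\to x_\infty$. Here $D_\infty=\R^3\setminus\{x_\infty\}$.
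\item[(iii)] $\operatorname{dist}(x_n,\R^3\setminus D)/\lambda_n\to\infty$. Here $D_\infty=\R^3$.
\item[(iv)] $D=\Omega$, $\lambda_n\to0$, $x_n\in\partial\Omega$, and $R_ne_3$ is the normal at $x_n$ pointing into $\Omega$. Here $D_\infty=\HH$.
\end{enumerate}
Each compact subset of $D_\infty$ lies in $D_n$ for large $n$. In type (ii), $C_c^\infty(D_\infty)$ is dense in $\dot W^{1,p}(\R^3)$ for $p<3$, and the equation on $D_\infty$ means the equation on $\R^3$.

\begin{lemma}[Linear profile decomposition]\label{L:LPD}
Let $f_n$ be bounded in $\dot H^1_0(D)$. Along a subsequence there are $J^*\in\{0,1,\dots,\infty\}$ and, for each finite $j\le J^*$, the following objects: a frame $\sigma_n^j$; times $t_n^j$ with $t_n^j\equiv0$ or $t_n^j\to\pm\infty$; and functions $\phi_n^j\in\dot H^1_0(D_n^j)$ converging in $\dot H^1(\R^3)$ to a nonzero $\phi^j\in\dot H^1_0(D_\infty^j)$. If we write
\[
f_n=\sum_{j=1}^Jf_n^j+w_n^J,\qquad f_n^j=g_n^j\,e^{it_n^j\Delta_{D_n^j}}\phi_n^j,
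\]
then
\begin{gather}
\lim_{J\to J^*}\limsup_{n\to\infty}\|e^{it\Delta_D}w_n^J\|_{S(\R)}=0,\label{rem}\\
\|\nabla f_n\|_2^2=\sum_{j\le J}\|\nabla f_n^j\|_2^2+\|\nabla w_n^J\|_2^2+o(1),\label{dec1}\\
\|f_n\|_6^6=\sum_{j\le J}\|f_n^j\|_6^6+\|w_n^J\|_6^6+o(1),\label{dec2}
\end{gather}
and, for $j\ne k$,
\begin{equation}\label{orth}
\frac{\lambda_n^j}{\lambda_n^k}+\frac{\lambda_n^k}{\lambda_n^j}
+\frac{|x_n^j-x_n^k|^2+|t_n^j(\lambda_n^j)^2-t_n^k(\lambda_n^k)^2|}{\lambda_n^j\lambda_n^k}\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $\Omega$ this is \cite[Theorem 5.6]{KVZ}. For $\HH$, apply the Euclidean decomposition \cite{Ker,KM} to the odd extensions of $f_n$. Its profiles are the weak limits along their parameters, and parameters orthogonal to all of these give the weak limit zero. Hence, after a diagonal extraction, reflection permutes the profiles.

If $x_{n,3}^j/\lambda_n^j$ is bounded, we may move $x_n^j$ to $\partial\HH$. The profile is then odd, and its restriction has type (i). The remaining profiles form mirror pairs. From each pair keep the member $\phi^j$ with $x_{n,3}^j/\lambda_n^j\to+\infty$, and choose $\phi_n^j\in C_c^\infty(D_n^j)$ converging to it. This is a profile of type (iii), and the odd extension of $f_n^j$ equals the sum of the pair up to $o(1)$ in $\dot H^1$. Listing partners consecutively preserves \eqref{rem}, because the squared $\dot H^1$ norms of the profiles are summable. Restriction to $\HH$ gives the lemma.
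\end{proof}

\begin{lemma}[Convergence of linear flows]\label{L:conv}
Fix a frame. Suppose that $\phi_n\in\dot H^1_0(D_n)$ converges in $\dot H^1(\R^3)$ to $\phi\in\dot H^1_0(D_\infty)$. Then $e^{it\Delta_{D_n}}\phi_n\to e^{it\Delta_{D_\infty}}\phi$ in $X(\R)$. If $|t_n|\to\infty$, then $e^{it_n\Delta_{D_n}}\phi_n$ and $e^{it_n\Delta_{D_\infty}}\phi$ tend to zero in $L^6$.
\end{lemma}

\begin{proof}
By \eqref{str} and density, assume that $\phi_n=\phi\in C_c^\infty(D_\infty)$. Put $z_n=e^{it\Delta_{D_n}}\phi$ and $h_n=z_n-e^{it\Delta_{D_\infty}}\phi$. Then $h_n\to0$ in $L^{10/3}_{t,x}(\R\times\R^3)$. For $\Omega$ this is \cite[Theorem 4.1]{KVZ}. For $\HH$ and type (iii), reflection bounds this norm by twice the $L^{10/3}$ norm of $e^{it\Delta}\phi$ on $\R\times(\R^3\setminus D_n)$.

By Lemma \ref{L:lin}(b), $h_n$ is bounded in $L^\infty_t\dot H^{5/4}(\R^3)$. The inequality
\[
\|\nabla h\|_{50/23}\lesssim\|h\|_{10/3}^{1/5}\|h\|_{\dot H^{5/4}}^{4/5}
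\]
then gives $\nabla h_n\to0$ in $L^{50/3}_tL^{50/23}_x$. By \eqref{str}, $\nabla h_n$ is bounded in $L^{14/3}_tL^{14/5}_x$. So $\nabla h_n\to0$ in the intermediate spaces $L^5_tL^{30/11}_x$ and $L^{10}_tL^{30/13}_x$. Sobolev embedding gives $h_n\to0$ in $X(\R)$.

It follows that $\|z_n\|_{S([t_n,t_n+1])}\to0$. Since $\|z_n(t)\|_6\le\|\phi\|_2^{1/6}\|z_n(t)\|_{10}^{5/6}$ and $\|\partial_tz_n\|_6\lesssim\|\Delta\phi\|_{\dot H^1}$, we get $\|z_n(t_n)\|_6\to0$. The same argument applies on $D_\infty$.
\end{proof}

Let $t_n\equiv0$ or $t_n\to\pm\infty$, and let $t_\infty$ be the limit. The \emph{nonlinear profile} of $\phi$ is the maximal solution $v$ on $D_\infty$ of
\[
v(t)=e^{it\Delta_{D_\infty}}\phi+i\int_{t_\infty}^te^{i(t-s)\Delta_{D_\infty}}F(v(s))\,ds .
\]
It exists near $t_\infty$ by contraction. Lemma \ref{L:conv} gives
\begin{equation}\label{profE}
E(e^{it_n\Delta_{D_n}}\phi_n)\to E(v),\qquad\|\nabla v(t_n)\|_2\to\|\nabla\phi\|_2 .
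\end{equation}
We need a version of the embedding theorems of \cite[Section 6]{KVZ} that holds on any interval where $v$ has finite norm.

\begin{lemma}[Embedding of nonlinear profiles]\label{L:emb}
Let $\phi_n,\phi$ be as in Lemma \ref{L:conv}. Let $I$ be an interval in the lifespan of $v$ that contains $t_n$ for large $n$, and suppose that $\|v\|_{S(I)}<\infty$. For large $n$, the solution $v_n$ on $D_n$ with $v_n(t_n)=e^{it_n\Delta_{D_n}}\phi_n$ exists on $I$, and $\|v_n-v\|_{X(I)}\to0$.
\end{lemma}

\begin{proof}
We have $v\in X(I)$ and $F(v)\in N(I)$. Given $\eps>0$, choose $\psi\in C_c^\infty(D_\infty)$ and $H\in C_c^\infty(\operatorname{int}I\times D_\infty)$ with $\|\psi-\phi\|_{\dot H^1}+\|H-F(v)\|_{N(I)}<\eps$. For large $n$, and for $n=\infty$, put
\[
\tilde v_n(t)=e^{it\Delta_{D_n}}\psi+i\int_{t_\infty}^te^{i(t-s)\Delta_{D_n}}H(s)\,ds .
\]
Lemma \ref{L:conv}, Minkowski's inequality and dominated convergence in $s$ give $\tilde v_n\to\tilde v_\infty$ in $X(I)$. Also $\|\tilde v_\infty-v\|_{X(I)}\lesssim\eps$ by \eqref{str}. The function $\tilde v_n$ solves the equation on $D_n$ with error $F(\tilde v_n)-H$. By \eqref{nonlin}, this error is at most $C_v\eps$ in $N(I)$ for large $n$. Finally, $\tilde v_n(t_n)=e^{it_n\Delta_{D_n}}\psi$ for large $n$. Apply Lemma \ref{L:stab} and let $\eps\to0$.
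\end{proof}

\begin{lemma}[Coercivity]\label{L:coer}
If $\|\nabla f\|_2^2\le\kappa$, then $\|\nabla f\|_2^2\le3E(f)$. If $0<\|\nabla f\|_2^2<\kappa$, then $P(f)>0$. If $E(f)=E(W)$, then $P(f)=2\bd(f)$.

On $D=\Omega$ or $\HH$, the quantity $\bd(u(t))$ never vanishes along a solution with $E(u)\le E(W)$. Hence $\cA(D)$ is invariant under the flow, and $\bd>0$ on $\cA(D)$. If instead $\bd(u_0)<0$, then $\|u(t)\|_6^6>\kappa$ for all $t$.
\end{lemma}

\begin{proof}
Put $y=\|\nabla f\|_2^2/\kappa$. Proposition \ref{P:Sob} gives $E(f)\ge\kappa(y/2-y^3/6)$ and $P(f)\ge\kappa y(1-y^2)$. This proves the first two claims. The third follows from $\|f\|_6^6=3\|\nabla f\|_2^2-6E(f)$. By the same identity, $\bd(f)=0$ and $E(f)\le E(W)$ force $f\in\cM$, which is impossible for $f\in\dot H^1_0(D)$. The remaining claims follow from continuity in time and this identity.
\end{proof}

We end this section with the virial identity. For a real weight $a$, set
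\[
M_a(f)=2\im\int\bar f\,\nabla f\cdot\nabla a .
\]
Let $\nu$ be the unit normal on $\partial D$ pointing into $D$. Call a solution \emph{regular} if it belongs to $C_c^\infty(D)$ at some time. By Lemma \ref{L:stab}, on a compact interval $J$ every solution is a limit in $C(J;\dot H^1)$ of regular ones.

\begin{lemma}[Virial identity]\label{L:vir}
Let $u$ be regular, and let $a$ be smooth with bounded derivatives of orders one to four. Then
\begin{equation}\label{vir}
\frac{d}{dt}M_a(u)=\int_D\Bigl(4\re\,a_{jk}u_j\bar u_k-\tfrac43\Delta a\,|u|^6-\Delta^2a\,|u|^2\Bigr)dx
+2\int_{\partial D}\partial_\nu a\,|\partial_\nu u|^2\,dS .
\end{equation}
\end{lemma}

\begin{proof}
Say $u(0)\in C_c^\infty(D)$, and work on a compact interval. As $F(u)\in L^2_{t,x}$, we have $u\in C_tL^2_x\cap L^{10/3}_{t,x}$. We use the $L^2$ Strichartz estimates together with
\[
\|F(u)-F(v)\|_{L^{10/7}_{t,x}}\lesssim(\|u\|_S+\|v\|_S)^4\|u-v\|_{L^{10/3}_{t,x}} .
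\]
Comparing $u$ with the time-independent function $u(0)$ gives $\|u(h)-u(0)\|_2\lesssim|h|$ for small $h$. Comparing $u$ with $u(\cdot+h)$ then gives $u_t\in L^\infty_tL^2_x$. The equation and elliptic regularity give $u\in L^2_tH^2_x(D)$. Therefore
\[
\frac d{dt}M_a(u)=-2\re\int_D(\Delta\bar u+|u|^4\bar u)(2\nabla a\cdot\nabla u+u\Delta a).
\]
Now integrate by parts, using $u=0$ and $\nabla u=\nu\,\partial_\nu u$ on $\partial D$.
\end{proof}

Fix a smooth function $\varphi$, supported in $\{|x|\le2\}$, with $\varphi=|x|^2$ for $|x|\le1$. Let $a_{z,R}=R^2\varphi((\cdot-z)/R)$ and $M_{z,R}=M_{a_{z,R}}$. For this weight, write the integral over $D$ in \eqref{vir} as $8P(u)+\cR_{z,R}(u)$. The integrand of $\cR_{z,R}$ is supported in $\{|x-z|\ge R\}$. Put
\[
\rho_{z,R}(f)=\|\nabla f\|_{L^2(|x-z|\ge R)}+\|f\|_{L^6(|x-z|\ge R)} .
\]
If $\|\nabla f\|_2^2,\|\nabla h\|_2^2\le\kappa$, H\"older's inequality gives, uniformly in $z$ and $R$,
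\begin{equation}\label{lip}
\begin{aligned}
|M_{z,R}(f)-M_{z,R}(h)|&\lesssim R^2\|f-h\|_{\dot H^1},\\
|\cR_{z,R}(f)-\cR_{z,R}(h)|&\lesssim\bigl(\rho_{z,R}(f)+\rho_{z,R}(h)\bigr)\|f-h\|_{\dot H^1}.
\end{aligned}
\end{equation}
Call $(z,R)$ \emph{admissible} if $\overline{B(z,2R)}\subset D$, or if $z\in\R^3\setminus D\subset B(z,R)$. In both cases $\partial_\nu a_{z,R}\ge0$ on $\partial D$; in the second case this is due to convexity. Dropping the boundary term and passing to the limit, we find that every solution satisfies
\begin{equation}\label{virineq}
M_{z,R}(u(t_2))-M_{z,R}(u(t_1))\ge\int_{t_1}^{t_2}\bigl(8P(u)+\cR_{z,R}(u)\bigr)\,dt
\end{equation}
for admissible $(z,R)$ and $t_1<t_2$.

\section{Compactness of non-scattering solutions}\label{S:comp}

From now on $D=\HH$ or $D=\Omega$. The whole argument is run first for $\HH$ and then for $\Omega$. So \emph{when $D=\Omega$, we assume that Theorem \ref{T:main} is known for $\HH$}.

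Let $E_c$ be the infimum of $E(f)$ over all $f\in\cA(D)$ with $S_+(f)+S_-(f)=\infty$. If there is no such $f$, let $E_c=E(W)$. Small data theory and Lemma \ref{L:coer} give $0<E_c\le E(W)$. Define
\[
\cK=\{f\in\cA(D):E(f)=E_c,\ S_+(f)=S_-(f)=\infty\}.
\]
This set is invariant under the flow, under $G$ and under complex conjugation.

\begin{theorem}\label{T:comp}
Suppose that $f_n\in\dot H^1_0(D)$ satisfies
\[
\limsup_n E(f_n)\le E_c,\qquad\liminf_n\bd(f_n)>0,\qquad S_\pm(f_n)\to\infty .
\]
Then a subsequence converges in $\dot H^1$, modulo $G$, to an element of $\cK$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:LPD}, and let $v^j$ be the nonlinear profiles. By \eqref{dec1}, we have $\|\nabla\phi^j\|_2^2<\kappa$, and $\|\nabla w_n^J\|_2^2<\kappa$ for large $n$. Then \eqref{dec1}, \eqref{dec2}, \eqref{profE} and Lemma \ref{L:coer} give
\begin{equation}\label{budget}
E(v^j)>0,\qquad\sum_{j\le J}E(v^j)+\tfrac13\limsup_n\|\nabla w_n^J\|_2^2\le E_c .
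\end{equation}
In particular, for large $n$, the function $v^j(t_n^j)$ belongs to $\cA(D^j_\infty)$ and has $\bd>0$.

\medskip
\noindent\textbf{Case 1: $E(v^j)<E_c$ for every $j$.} This includes $J^*=0$. Every $v^j$ is global and lies in $X(\R)$. For type (i) this follows from the definition of $E_c$, for types (ii) and (iii) from Theorem \ref{T:Euclid}(a), and for type (iv) from the half-space theorem. Small data theory and \eqref{dec1} give $\sum_j\|v^j\|_X^2<\infty$.

Let $v_n^j$ be given by Lemma \ref{L:emb} with $I=\R$. Then
\[
U_n^j(t)=g_n^j\,v_n^j\bigl(t_n^j+t/(\lambda_n^j)^2\bigr)
\]
is the solution on $D$ with data $f_n^j$. We have $v_n^j\to v^j$ in $X$, and $v^j$ can be approximated in $X$ by functions in $C_c^\infty(\R\times\R^3)$. So \eqref{orth} implies, for $j\ne k$,
\begin{equation}\label{cross}
\|U_n^jU_n^k\|_{L^5_{t,x}}+\|U_n^j\nabla U_n^k\|_{L^{10/3}_tL^{15/7}_x}
+\bigl\||\nabla U_n^j||\nabla U_n^k|\bigr\|_{L^{5/2}_tL^{15/11}_x}\to0 .
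\end{equation}
Expanding squares, we obtain for $0\le J_0\le J$
\begin{equation}\label{sum}
\limsup_n\Bigl\|\sum_{J_0<j\le J}U_n^j\Bigr\|_X^2\lesssim\sum_{j>J_0}\|v^j\|_X^2 .
\end{equation}

Put $U=\sum_{j\le J}U_n^j$ and $z=e^{it\Delta_D}w_n^J$. The function $U+z$ equals $f_n$ at time zero, and $\limsup_n\|U+z\|_X$ is bounded uniformly in $J$. Its error in the equation is
\[
\Bigl(F(U)-\sum_{j\le J}F(U_n^j)\Bigr)+\bigl(F(U+z)-F(U)\bigr).
\]
For fixed $J$, the first term tends to zero in $N$ by \eqref{cross}. The gradient of the second is bounded by a constant times
\[
|z|(|U|+|z|)^3(|\nabla U|+|\nabla z|)+|U|^4|\nabla z| .
\]
The first summand is $O(\|z\|_S)$ in $L^{5/3}_tL^{30/23}_x$. In the second, \eqref{sum} lets us discard the profiles with $j>J_0$, at a cost that is small for large $J_0$, uniformly in $J$. For each $j\le J_0$, pass to the $j$th frame and approximate $v^j$ by a test function. Lemma \ref{L:lin}(c) and \eqref{rem} then give
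\[
\lim_{J\to J^*}\limsup_n\bigl\||U_n^j|^4\nabla z\bigr\|_{L^{5/3}_tL^{30/23}_x}=0 .
\]
Thus the error is arbitrarily small in $N(\R)$ when $J$, and then $n$, is large. Lemma \ref{L:stab} bounds $S_\pm(f_n)$, contrary to the hypothesis.

\medskip
\noindent\textbf{Case 2: $E(v^j)=E_c$ for some $j$.} By \eqref{budget}, there is only one profile and the remainder tends to zero in $\dot H^1$. Absorbing the remainder into $\phi_n$, we have $f_n=g_ne^{it_n\Delta_{D_n}}\phi_n$ with $\phi_n\to\phi$.

If $t_n\to+\infty$, Lemma \ref{L:emb} on an interval $[T,\infty)$ bounds $S_+(f_n)$. If $t_n\to-\infty$, it bounds $S_-(f_n)$ in the same way. Hence $t_n\equiv0$. The same lemma on $[0,\infty)$ and on $(-\infty,0]$ shows that $S_+(\phi)=S_-(\phi)=\infty$ for the equation on $D_\infty$.

Now $\phi\in\cA(D_\infty)$ and $\bd(\phi)>0$. Theorem \ref{T:Euclid} excludes types (ii) and (iii), and the half-space theorem excludes type (iv). So $g_n\in G$ and $g_n^{-1}f_n\to\phi\in\cK$.
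\end{proof}

\section{Modulation analysis}\label{S:mod}

Theorem \ref{T:comp} says nothing about sequences with $\bd(f_n)\to0$. To handle them, we show that a threshold solution stays near one fixed element of $\cM$ for as long as $\bd$ is small. We begin with a standard variational fact; compare \cite[Section 3]{DM} and \cite[Section 4]{MSYZ}.

\begin{lemma}\label{L:var}
There are $\delta_1,C_0>0$ with the following property. If $f\in\dot H^1(\R^3)$, $E(f)=E(W)$ and $0\le\bd(f)\le\delta_1$, then $\|f-V\|_{\dot H^1}\le C_0\bd(f)$ for some $V\in\cM$.
\end{lemma}

\begin{proof}
We have $\|f\|_6^6=\kappa-3\bd(f)$. Optimizing sequences for the Sobolev inequality are compact up to symmetries \cite{Lions}, so the distance from $f$ to $\cM$ tends to zero with $\bd(f)$. After a symmetry, a nearest point is $W$. The real tangent space of $\cM$ at $W$ has the basis
\[
Y_1=iW,\qquad Y_2=\tfrac12W+x\cdot\nabla W,\qquad Y_{2+j}=\partial_jW\quad(j=1,2,3).
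\]
Hence $f=(1+\alpha)W+h$, where $\alpha\in\R$ and $h$ are small and $h$ is orthogonal in $\dot H^1$ to $W,Y_1,\dots,Y_5$. For such $h$,
\[
Q(h):=\tfrac12\|\nabla h\|_2^2-\tfrac12\int W^4\bigl(5(\re h)^2+(\im h)^2\bigr)\gtrsim\|h\|_{\dot H^1}^2;
\]
see \cite{Rey,DM} and \cite[Lemma 4.2]{MSYZ}. Expanding the energy gives
\[
0=-2\kappa\alpha^2+Q(h)+O(|\alpha|^3+\|h\|_{\dot H^1}^3).
\]
Thus $\|h\|_{\dot H^1}\lesssim|\alpha|$ and $\bd(f)=-2\kappa\alpha+O(\alpha^2)$, which proves the lemma.
\end{proof}

We measure position on $\cM$ with compactly supported test functions. Two families are needed, since a small obstacle may meet the supports of one of them. Let $B^\pm=B(\pm2e_1,1)$.

\begin{lemma}\label{L:coord}
There are $\eta_1>0$ and $Z_1^\pm,\dots,Z_5^\pm\in C_c^\infty(B^\pm)$ such that every $V\in\cM$ with $\|V-W\|_{\dot H^1}\le\eta_1$ satisfies, for either sign,
\[
|V|\ge\tfrac12W\ \text{ on }\R^3,\qquad\|V-W\|_{\dot H^1}\lesssim\sum_k|\langle V-W,Z_k^\pm\rangle| .
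\]
\end{lemma}

\begin{proof}
The $Y_k$ are real-analytic and linearly independent over $\R$, so they remain independent on each ball. Choose $Z_k^\pm$ with $\langle Y_j,Z_k^\pm\rangle=\delta_{jk}$. Elements of $\cM$ tend weakly to zero when their parameters $(e^{i\theta},\lambda,y)$ leave all compact sets. So if $V$ is close to $W$, its parameters are close to $(1,1,0)$. The first claim now follows from the formula for $W$, and the second from Taylor expansion in the parameters.
\end{proof}

\begin{proposition}\label{P:trap}
Let $\eta>0$ be sufficiently small. Then the following holds for all sufficiently small $\delta_0>0$, depending on $\eta$ and $D$. Let $u$ be a solution in $\cA(D)$ with $E(u)=E(W)$ and $\bd(u(t))\le\delta_0$ on an interval $I$. Let $s\in I$ and $V\in\cM$ satisfy $\|u(s)-V\|_{\dot H^1}\le C_0\delta_0$. Then $\int_I\bd(u(t))\,dt<\infty$, and for all $t\in I$,
\begin{equation}\label{trap}
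\|u(t)-V\|_{\dot H^1}\le\eta,\qquad\bd(u(t))\ge c\,\|V\|_{L^6(\R^3\setminus D)},
\end{equation}
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
We choose $\eta\le\eta_1/2$ small and $R\ge1$ large, and then $\delta_0\le\min\{\delta_1,\eta/(2C_0)\}$ small. After a phase rotation, a translation and a dilation, we have $V=W$. The domain becomes a similar copy $D'$ of $D$, with convex complement $\cO'$.

\medskip
\noindent\textbf{Step 1: choice of the center.} Since $u(s)$ vanishes on $\cO'$, we have $\|W\|_{L^6(\cO')}\lesssim\delta_0$. Suppose that $\cO'$ contains a point $z\in B(0,3R)$ and has diameter greater than $1$. Then $|\cO'\cap B(z,1)|\ge c(D)>0$. This is clear for a half-space; for an obstacle, shrink it towards $z$ until its diameter is $1$. Hence $\|W\|_{L^6(\cO')}\ge c(D,R)>0$, which is false for small $\delta_0$. Two possibilities remain.
\begin{itemize}
\item $\cO'$ does not meet $B(0,3R)$. We take $(z,R')=(0,R)$.
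\item $\cO'$ has diameter at most $1$ and contains a point $z\in B(0,3R)$. We take this $z$ and $R'=4R$.
\end{itemize}
In both cases $(z,R')$ is admissible for $D'$, and $\{|x-z|\ge R'\}\subset\{|x|\ge R\}$. Moreover, one of the balls $B^\pm$ lies in $D'$. Let $Z_k$ be the test functions for that ball.

\medskip
\noindent\textbf{Step 2: the virial bound.} Let $I'$ be the largest subinterval of $I$ containing $s$ on which $\|u(t)-W\|_{\dot H^1}\le\eta$. For $t\in I'$, Lemma \ref{L:var} gives $V_t\in\cM$ with
\[
\|u(t)-V_t\|_{\dot H^1}\le C_0\bd(u(t)),\qquad\|V_t-W\|_{\dot H^1}\le2\eta .
\]
The function $V_t$ has constant phase, so $M_{z,R'}(V_t)=0$. It is a smooth stationary solution on $\R^3$ with $P(V_t)=0$, so the computation behind \eqref{vir} gives $\cR_{z,R'}(V_t)=0$. By \eqref{lip},
\[
|M_{z,R'}(u(t))|\lesssim R^2\delta_0,\qquad
|\cR_{z,R'}(u(t))|\le C\bigl(\rho_{0,R}(W)+\eta\bigr)\bd(u(t)),
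\]
with $C$ absolute. Choose $\eta$ and $R$ so that $C(\rho_{0,R}(W)+\eta)\le8$. Since $8P(u)=16\bd(u)$, inequality \eqref{virineq} yields
\begin{equation}\label{intd}
\int_{I'}\bd(u(t))\,dt\lesssim R^2\delta_0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: closing the bootstrap.} The $Z_k$ are supported in $D'$, and $\Delta V_t+F(V_t)=0$. Hence, on $I'$,
\[
\Bigl|\frac d{dt}\langle u,Z_k\rangle\Bigr|
=\bigl|\bigl\langle i\bigl(\Delta(u-V_t)+F(u)-F(V_t)\bigr),Z_k\bigr\rangle\bigr|\lesssim\bd(u(t)).
\]
Integrating from $s$ and using \eqref{intd}, we get $|\langle V_t-W,Z_k\rangle|\lesssim R^2\delta_0$. Lemma \ref{L:coord} gives $\|u(t)-W\|_{\dot H^1}\lesssim R^2\delta_0$, which is less than $\eta/2$ for small $\delta_0$. By continuity, $I'=I$.

Finally, $u(t)$ vanishes on $\cO'$, so
\[
\tfrac12\|W\|_{L^6(\cO')}\le\|V_t\|_{L^6(\cO')}\le\|V_t-u(t)\|_6\lesssim\bd(u(t)).
\]
Undoing the normalization gives \eqref{trap}.
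\end{proof}

We now fix $\eta$ and $\delta_0$. In addition to the above, we require that $\eta^2<\kappa$ and that $\|f\|_{\dot H^1}\le2\eta$ implies $\|e^{it\Delta_D}f\|_{X(\R)}\le\eta_0/2$.

\begin{lemma}[Exit]\label{L:exit}
Let $u_0\in\cA(D)$, $E(u_0)=E(W)$ and $\bd(u_0)<\delta_0$. Then $\bd(u(s))=\delta_0$ for some $s\in(0,T_+)$.
\end{lemma}

\begin{proof}
Otherwise Proposition \ref{P:trap} applies on $[0,T_+)$. There $\bd(u(t))$ is integrable and has a positive lower bound, so $T_+<\infty$. Also $\|u(t)-u_0\|_{\dot H^1}\le2\eta$. Choose $\tau>0$ so that the free evolution of $u_0$ has $X([0,\tau])$ norm at most $\eta_0/2$. The free evolution of each $u(t)$ then has $X([0,\tau])$ norm at most $\eta_0$. So $u$ extends beyond $T_+$, a contradiction.
\end{proof}

\section{A rigidity result}\label{S:rig}

\begin{theorem}\label{T:rig}
Suppose that every sequence in $\cK$ has a subsequence converging, modulo $G$, to an element of $\cK$. Then $\cK$ is empty.
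\end{theorem}

\begin{proof}[Proof for $D=\Omega$]
The set $\cK$ is compact and invariant, so its solutions are global. By Lemma \ref{L:coer}, $P\ge p_0$ on $\cK$ for some $p_0>0$. Fix $z\in\cO$. For large $R$, the pair $(z,R)$ is admissible, and $|\cR_{z,R}|\le4p_0$ on $\cK$ by compactness and \eqref{lip}. For a solution in $\cK$, inequality \eqref{virineq} would give $4p_0T\lesssim R^2$ for all $T>0$.
\end{proof}

On $\HH$ the solution may change its scale and drift along the boundary, so we use weights that depend only on $x_3$. They are controlled by Hardy's inequality
\begin{equation}\label{hardy}
\|f/x_3\|_2\le2\|\partial_3f\|_2,\qquad f\in\dot H^1_0(\HH).
\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}[Boundary flux]\label{L:flux}
Let $u$ be a solution in $\cA(\HH)$. There is a unique function $b_u$ on $(T_-,T_+)\times\partial\HH$ such that the extension of $u$ by zero satisfies
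\begin{equation}\label{ext}
iu_t+\Delta u+F(u)=b_u\,dS\quad\text{in }\mathcal D'((T_-,T_+)\times\R^3),
\end{equation}
where $dS$ is surface measure on $\partial\HH$. For each compact interval $I$ in the lifespan,
\begin{equation}\label{flux}
\Phi_u(I):=\int_I\int_{\partial\HH}|b_u|^2\,dS\,dt\lesssim|I|^{1/2}.
\end{equation}
If such solutions $u_n$ converge to $u$ in $C(I;\dot H^1)$, then $\Phi_u(I)\le\liminf_n\Phi_{u_n}(I)$.
\end{lemma}

\begin{proof}
First let $u$ be any regular solution with $\|\nabla u\|_2^2\le2\kappa$ on $I$. Then \eqref{ext} holds with $b_u=\partial_3u|_{\partial\HH}$. Use \eqref{vir} with $a=a(x_3)$ and $a'=\chi(x_3/R)$. By \eqref{hardy}, $|M_a(u)|\lesssim R$. The integral over $\HH$ is bounded by a constant times
\[
\frac1R\int_\HH|\nabla u|^2+|u|^6+\frac{|u|^2}{x_3^2}\,dx\lesssim\frac1R .
\]
Since $\partial_\nu a=1$, we obtain $\Phi_u(I)\lesssim R+|I|/R$. Take $R=|I|^{1/2}$.

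Under convergence in $C(I;\dot H^1)$, the left side of \eqref{ext} converges in distributions. By \eqref{flux}, the boundary functions then converge weakly in $L^2(I\times\partial\HH)$. Approximation by regular solutions therefore gives \eqref{ext} and \eqref{flux} in general. The same weak convergence proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rig} for $D=\HH$]
Suppose that $\cK$ is not empty. For nonzero $f\in\dot H^1_0(\HH)$, define $\lambda(f)>0$ by
\[
\int e^{-x_3/\lambda(f)}|\nabla f|^2\,dx=\frac12\int|\nabla f|^2\,dx .
\]
This quantity is continuous in $f$, invariant under horizontal translations, and scales like a length. So a sequence in $\cK$ with $\lambda(f_n)=1$ has a subsequence that converges in $\cK$ after horizontal translations alone.

\medskip
\noindent\textbf{Step 1: solutions in $\cK$ are global.} We use a one-directional form of the mass argument in \cite{KM}. Suppose that $T_+<\infty$, and let $t_n\uparrow T_+$. Along a subsequence, $u(t_n)=g_n\phi_n$, where $\phi_n\to\phi$ and $g_n\in G$ has scale $\lambda_n$. The forward lifespans of the $\phi_n$ are bounded below, so $\lambda_n^2\lesssim T_+-t_n\to0$.

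Put $m_R(t)=\int\chi(x_3/R)|u(t)|^2$. By \eqref{hardy} and dominated convergence,
\[
m_R(t_n)\le\int\min\{\lambda_nx_3,2R\}^2\,\frac{|\phi_n|^2}{x_3^2}\,dx\to0 .
\]
The identity $m_R'=\frac2R\im\int\chi'(x_3/R)\,\bar u\,\partial_3u$ holds for regular solutions, and it extends to all solutions by \eqref{hardy}. Hence
\[
m_R(0)\lesssim\int_0^{T_+}\|u(t)/x_3\|_{L^2(x_3\ge R)}\,dt .
\]
The right side tends to zero as $R\to\infty$, again by dominated convergence. So $u(0)=0$, which is false. Negative times are treated by conjugation.

\medskip
\noindent\textbf{Step 2: a lower bound for the flux.} We claim that there are $T_0,c_0>0$ such that, for every solution $u$ in $\cK$ and every $t$,
\begin{equation}\label{lower}
\Phi_u\bigl([t-T_0\lambda^2,\,t+T_0\lambda^2]\bigr)\ge c_0\lambda,\qquad\lambda=\lambda(u(t)).
\end{equation}
The flux scales like a length, so we may take $t=0$ and $\lambda=1$. If the claim fails, there are solutions $u_n$ in $\cK$ with $\lambda(u_n(0))=1$ and $\Phi_{u_n}([-n,n])\to0$. After extraction and horizontal translation, $u_n(0)\to w_0\in\cK$. The solution $w$ with data $w_0$ is global by Step 1. Lemmas \ref{L:stab} and \ref{L:flux} give $b_w=0$.

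By \eqref{ext}, the extension of $w$ by zero solves the equation on $\R^3$. It belongs to $C(\R;\dot H^1)$ and locally in time to $X$, so it is the Euclidean solution with data $w_0$. But $E(w_0)\le E(W)$, $\bd(w_0)>0$, and its scattering norm is infinite in both directions. This contradicts Theorem \ref{T:Euclid}.

\medskip
\noindent\textbf{Step 3: a solution of bounded scale.} We find a solution $w$ in $\cK$ such that
\begin{equation}\label{bdd}
\lambda(w(t))\le1\quad\text{for all }t\le0 .
\end{equation}
Take any solution $u$ in $\cK$. If $\lambda(u(t))$ is bounded for $t\ge0$, rescale $\bar u(-t)$. Otherwise choose $t_n$ with
\[
\lambda_n:=\lambda(u(t_n))=\max_{0\le t\le t_n}\lambda(u(t))\to\infty .
\]
Put $u_n(t,x)=\lambda_n^{1/2}u(t_n+\lambda_n^2t,\lambda_nx)$ and $\tau_n=t_n/\lambda_n^2$. Then $\lambda(u_n(t))\le1$ on $[-\tau_n,0]$, with equality at $t=0$. After extraction and horizontal translation, $u_n$ converges in $\dot H^1$, locally uniformly in time, to a global solution $w$ in $\cK$. If a subsequence of $\tau_n$ had a finite limit $\tau$, we would get
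\[
\lambda(w(-\tau))=\lim_n\lambda(u(0))/\lambda_n=0,
\]
which is impossible. So $\tau_n\to\infty$, and \eqref{bdd} follows.

\medskip
\noindent\textbf{Step 4: contradiction.} By \eqref{bdd}, each interval $J$ in \eqref{lower} centered at a time $t\le0$ satisfies $\Phi_w(J)\ge c_0\lambda^2=\frac{c_0}{2T_0}|J|$. Cover $[-T,0]$ by finitely many of these intervals, centered in $[-T,0]$, so that no point lies in more than two of them. Summing and using \eqref{flux}, we get
\[
\frac{c_0}{2T_0}\,T\le2\,\Phi_w([-T-T_0,T_0])\lesssim(T+2T_0)^{1/2}.
\]
This fails for large $T$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We argue first for $D=\HH$ and then for $D=\Omega$. Call a sequence $f_n\in\cA(D)$ \emph{critical} if
\[
E(f_n)\to E_c,\qquad S_+(f_n)=\infty,\qquad S_-(f_n)\to\infty .
\]
We claim that every critical sequence satisfies
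\begin{equation}\label{gap}
\liminf_n\bd(f_n)>0 .
\end{equation}

Suppose instead that $\bd(f_n)\to0$ along a subsequence. Lemma \ref{L:coer} gives $E_c=E(W)$. Since $E_c\le E(f_n)\le E(W)$, every $f_n$ has energy exactly $E(W)$. Let $u_n$ be the solution with data $f_n$. For large $n$, Lemma \ref{L:exit} gives a first time $s_n>0$ at which $\bd(u_n(s_n))=\delta_0$. The sequence $u_n(s_n)$ is again critical, and Theorem \ref{T:comp} applies to it. After extraction and the action of $G$, we have $u_n(s_n)\to\phi$ in $\dot H^1$.

By Lemma \ref{L:var}, choose $V_n\in\cM$ with $\|u_n(s_n)-V_n\|_{\dot H^1}\le C_0\delta_0$. For large $n$ we have $\|V_n-\phi\|_{\dot H^1}^2\le\eta^2<\kappa$. So no subsequence of $V_n$ tends weakly to zero, and the parameters of $V_n$ stay in a compact set. Thus $\|V_n\|_{L^6(\R^3\setminus D)}$ has a positive lower bound. Proposition \ref{P:trap}, applied on $[0,s_n]$ with $s=s_n$, gives
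\[
\bd(f_n)\ge c\,\|V_n\|_{L^6(\R^3\setminus D)} .
\]
This contradicts $\bd(f_n)\to0$ and proves \eqref{gap}.

By \eqref{gap} and Theorem \ref{T:comp}, every critical sequence has a subsequence converging, modulo $G$, to an element of $\cK$. Every sequence in $\cK$ is critical, so Theorem \ref{T:rig} shows that $\cK$ is empty. Hence there are no critical sequences.

If the theorem were false, there would be data $f_n\in\cA(D)$ with $E(f_n)\to E_c$ and infinite scattering norm. After conjugation, $S_+(f_n)=\infty$. After moving forward along the flow, also $S_-(f_n)\ge n$. This is a critical sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounds}]
We now know that $E_c=E(W)$ and that $\cK$ is empty. If (a) failed for some $\gamma$, there would be a sequence satisfying the hypotheses of Theorem \ref{T:comp}, which is impossible.

Let $E_0<E(W)$. By Lemma \ref{L:coer}, the solutions in (b) satisfy $\|\nabla u(t)\|_2^2\le3E_0<\kappa$ for all $t$. Apply (a) with $\gamma=\kappa-3E_0$ at a time that divides $\iint|u|^{10}$ into equal halves. This gives $\|u\|_{S(\R)}\le2L$.

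Finally, let $E_0=E(W)$, and take a frame of type (iii). For $0<\alpha<1$, the function $\alpha W$ satisfies both inequalities in \eqref{hyp} strictly. By density and a diagonal choice, there are $\phi_n\in C_c^\infty(D_n)$ that satisfy \eqref{hyp} and converge to $W$ in $\dot H^1$. Lemma \ref{L:emb}, with $v=W$ and $I=[0,T]$, gives
\[
\liminf_nS_+(g_n\phi_n)\ge T^{1/10}\|W\|_{10}.
\]
Since $T$ is arbitrary, there is no uniform bound.
\end{proof}

\end{document}
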